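\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}

\newcommand{\io}{\operatorname{io}}
\newcommand{\ih}{\operatorname{ih}}
\newcommand{\See}{\mathcal S}
\newcommand{\Tee}{\mathcal T}
\newcommand{\Fus}{\mathbb F}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{Exact projection constants and projectional skeletons for compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the least norm of an averaging operator for an increasing surjection between compact lines. The norms which occur are exactly the numbers $1+2t$ with $t$ fusible. We then characterize the compact lines $K$ such that $C(K)$ has a projectional skeleton, and we find the best constant of the skeleton. For scattered lines this proves a conjecture of Kalenda and Kubi\'s. We also determine when $C(K)$ embeds into a space with a projectional skeleton, or into a Plichko space. In particular, $C([0,\omega_2])$ embeds into no Plichko space.
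\end{abstract}

\maketitle

\section{Introduction: internal height and projectional skeletons}

A \emph{compact line} is a nonempty linearly ordered set which is compact in the order topology. Banach spaces may be real or complex. Let $q\colon K\to L$ be an increasing (that is, order preserving) surjection between compact lines. It is continuous, and $q^*f=f\circ q$ defines an isometric embedding of $C(L)$ into $C(K)$. An \emph{averaging operator} for $q$ is a bounded linear left inverse $T$ of $q^*$. The projections of $C(K)$ onto $q^*C(L)$ are exactly the operators $q^*T$, and $\|q^*T\|=\|T\|$.

We need some notions from \cite{KK}. A point $x$ of a compact line is \emph{isolated from the left} if it is isolated in $(\leftarrow,x]$, and similarly from the right. It is \emph{internal} if it is isolated from neither side, and \emph{external} otherwise. Put
\begin{align*}
Q(q)&=\{x\in L: x\text{ is internal and }|q^{-1}(x)|>1\},\\
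M(K)&=\{x\in K: x\text{ is internal and has uncountable character}\}.
\end{align*}
Given a subset $Q$ of a compact line, let $Q^{(0)}=Q$ and let $Q^{(j+1)}$ consist of the points of $Q^{(j)}$ at which $Q^{(j)}$ accumulates from both sides. The \emph{internal order} of $Q$ is $\io(Q)=\sup\{j:Q^{(j)}\ne\emptyset\}$, with $\io(\emptyset)=-1$.

Kalenda and Kubi\'s \cite[Lemma 2.7]{KK} proved that $q$ has an averaging operator if and only if $n=\io(Q(q))$ is finite. For $n\ge0$ they placed the infimum of the norms between $2+\lceil\frac{n-1}2\rceil$ and $2n+3$. The internal order does not determine this infimum, so we introduce a finer invariant.

Let $Q$ be a set of internal points of $L$. For a function $v$ on $L$, denote by $v(p-)$ and $v(p+)$ its upper limits at $p$ from the left and from the right. We call $v\colon L\to[0,\infty]$ \emph{admissible} for $Q$ if it is upper semicontinuous and
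\[
v(p)\ge 1+\frac{v(p-)+v(p+)}2\qquad\text{for every }p\in Q.
\]
The pointwise infimum of all admissible functions is again admissible. Hence we may define the \emph{internal height} of $Q$ by
\[
\ih(Q)=\min\{\sup v: v\text{ is admissible for }Q\}.
\]

Erickson's set $\Fus$ of \emph{fusible numbers} is the smallest set of reals which contains $0$ and contains $(x+y+1)/2$ whenever $x,y\in\Fus$ and $|x-y|<1$. It is closed in $\mathbb R$ and well ordered, of type $\eps_0$; see \cite{ENX,Xu}.

\begin{tw}\label{main-av}
Let $q\colon K\to L$ be an increasing surjection between compact lines.
\begin{enumerate}
\item The map $q$ has an averaging operator if and only if $\ih(Q(q))<\infty$. In this case there is one of least norm, and this norm is
\[\lambda(q)=1+\ih(Q(q)).\]
\item If $\io(Q(q))=n<\infty$, then $n+2\le\lambda(q)\le 2n+3$. Both bounds are attained for every $n$.
\item The set of all numbers $\lambda(q)$ is $1+2\Fus=\{1,2,\frac52,\frac{11}4,\dots,3,\frac{13}4,\dots\}$.
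\end{enumerate}
\end{tw}

Lower bounds for averaging operators on general compacta were obtained by Ditor \cite{Ditor}. Our lower estimate uses the same kind of semicontinuity argument, and we claim no novelty for the inequality $\lambda(q)\ge n+2$ by itself. Ditor also showed that for general compacta the infimum of the norms need not be attained.

We turn to the applications. A \emph{projectional skeleton} \cite{Ku09} on a Banach space $X$ is a family $(P_s)_{s\in\Gamma}$ of bounded projections with separable ranges, indexed by a directed poset, such that:
\begin{itemize}
\item $X=\bigcup_sP_sX$, and $P_sP_t=P_tP_s=P_s$ whenever $s\le t$;
\item each increasing sequence $(s_j)$ has a supremum $t$, and $P_tX=\overline{\bigcup_jP_{s_j}X}$.
\end{itemize}
It is a \emph{$k$-projectional skeleton} if $\|P_s\|\le k$ for all $s$. Each skeleton has a subfamily which is a $k$-projectional skeleton for some $k$ \cite{Ku09}. A space is \emph{Plichko} if it has a skeleton of commuting projections. A \emph{retractional skeleton} on a compact space is a family of retractions $r_s$ for which the operators $r_s^*$ form a projectional skeleton. The compacta with a commutative retractional skeleton are the \emph{Valdivia} compacta \cite{KM}.

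A space has the \emph{continuous $k$-SCP} if there is a family of $k$-complemented separable subspaces which is cofinal among the separable subspaces and contains the closure of the union of each of its increasing sequences. By \cite[Section 4]{CK}, a $k$-projectional skeleton may be taken to be indexed by its ranges, as in \cite{KK}. Therefore it yields the continuous $k$-SCP. The converse fails \cite{FKK}.

By \cite[Theorem 3.11]{KK}, if $C(K)$ has a projectional skeleton, then $\io(M(K))<\infty$. For scattered $K$, Theorem 4.1 of \cite{KK} provides a $1$-projectional skeleton when $M(K)$ is empty, a $4$-projectional skeleton when it is finite, and the continuous $3$-SCP when it is countable. Conjecture 4.2 of the same paper asserts that for scattered $K$ the condition $\io(M(K))<\infty$ is sufficient for a skeleton, with estimates like those for averaging operators. We solve this problem for all compact lines.

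A linear order is \emph{scattered} if it contains no copy of $\mathbb Q$, and \emph{$\sigma$-scattered} if it is a countable union of scattered suborders. For compact lines the first notion agrees with the topological one. A set $B\subs K$ is \emph{order dense} if it meets $[x,y]$ whenever $x<y$. Let $\See$ be the class of compact lines having a $\sigma$-scattered order dense subset. It contains all scattered and all metrizable compact lines.

\begin{tw}\label{main-sk}
For a compact line $K$ and a real number $k\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $C(K)$ has a $k$-projectional skeleton.
\item[(b)] $K\in\See$ and $C(K)$ has the continuous $k$-SCP.
\item[(c)] $K\in\See$ and $1+\ih(M(K))\le k$.
\end{enumerate}
In particular, $C(K)$ has a projectional skeleton if and only if $K\in\See$ and $n=\io(M(K))$ is finite. The least constant is then $1+\ih(M(K))$, which lies in $[n+2,2n+3]$.
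\end{tw}

Taking $K$ scattered, we obtain the conjecture. The first of the two conditions has a meaning of its own.

\begin{tw}\label{main-emb}
Let $K$ be a compact line.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $K\in\See$;
\item[(b)] $K$ is an increasing image of a compact line with a retractional skeleton;
\item[(c)] $C(K)$ embeds isomorphically into a space with a projectional skeleton.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $K\in\See$ and $K$ has weight at most $\aleph_1$;
\item[(b)] $K$ is an increasing image of a Valdivia compact line;
\item[(c)] $C(K)$ embeds isomorphically into a Plichko space.
\end{enumerate}
\end{enumerate}
\end{tw}

Kalenda \cite{Ka02} proved that $C([0,\omega_2])$ is not Plichko. The question whether it embeds into a Plichko space is recorded as open in \cite[Section 6]{HR}. Theorem~\ref{main-emb} gives a negative answer, which also applies to $C([0,\eta])$ for every $\eta\ge\omega_2$.

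The three theorems are proved in Sections \ref{s-av}, \ref{s-sk} and \ref{s-pl}, respectively. The examples needed for Theorem~\ref{main-av} are postponed to Section~\ref{s-ex}.

\section{Averaging operators for compact lines}\label{s-av}

We begin by comparing the two invariants and locating the values of the new one.

\begin{lm}\label{io-ih}
Let $Q$ be a set of internal points of a compact line. Then
\[\io(Q)+1\le\ih(Q)\le2\io(Q)+2.\]
If $\ih(Q)$ is finite, then it belongs to $2\Fus$.
\end{lm}

\begin{proof}
By induction on $j$, each admissible function is at least $j+1$ on $Q^{(j)}$. This gives the first inequality.

Let $\io(Q)=n<\infty$ and let $v$ be twice the sum of the characteristic functions of the sets $\overline{Q^{(j)}}$, $0\le j\le n$. Then $v$ is upper semicontinuous. If $p\in Q^{(j)}\setminus Q^{(j+1)}$, then $v(p)\ge2j+2$, while one of $v(p-)$, $v(p+)$ is at most $2j$ and the other is at most $v(p)$. So $v$ is admissible, and the second inequality follows.

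Finally, let $v$ be the least admissible function and suppose that it is bounded. For $t\ge0$ put $\rho(t)=\max(2\Fus\cap[0,t])$. Since $\Fus$ is closed, $\rho$ is well defined, increasing and upper semicontinuous. Thus $u=\rho\circ v$ is upper semicontinuous. Fix $p\in Q$. We have $u(p-)\le\ell:=\rho(v(p-))$ and $u(p+)\le r:=\rho(v(p+))$. The number $\max\{\ell,r,1+(\ell+r)/2\}$ belongs to $2\Fus$ and is at most $v(p)$, hence at most $u(p)$. Therefore $u$ is admissible. By minimality $u=v$, and so $\sup v\in2\Fus$.
\end{proof}

The next lemma is the main step in the construction of an optimal operator. Sums of nonnegative terms are understood as suprema of finite subsums.

\begin{lm}\label{tents}
Let $Q$ be a set of internal points of a compact line $L$ and let $s\colon L\to[0,\infty)$ be bounded. Suppose that $a_p,b_p\ge0$ satisfy
\[
\liminf_{x\nearrow p}s(x)\ge s(p)+a_p,\qquad \liminf_{x\searrow p}s(x)\ge s(p)+b_p\qquad(p\in Q).
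\]
Then there are nonnegative continuous functions $u_p$ on $(\leftarrow,p]$ and $w_p$ on $[p,\to)$, $p\in Q$, such that $u_p(p)=a_p$, $w_p(p)=b_p$ and
\[
\sum_{p>x}u_p(x)+\sum_{p<x}w_p(x)\le s(x)\qquad(x\in L).
\]
\end{lm}

\begin{proof}
For $p\in Q$ and $x<p$ put
\[g_p(x)=\inf_{[x,p)}s-\inf_{[x,p]}s=\max\Bigl\{0,\ \inf_{[x,p)}s-s(p)\Bigr\}.\]
The function $g_p$ is increasing and $\sup g_p\ge a_p$. For fixed $x$, the numbers $g_p(x)$ are jumps of the decreasing function $y\mapsto\inf_{[x,y]}s$. Hence
\begin{equation}\label{jumps}
\sum_{x<p\le z}g_p(x)\le s(x)-\inf_{[x,z]}s\qquad(x\le z).
\end{equation}

Given $p$, choose $y_1\le y_2\le\dots<p$ with $g_p(y_j)\ge(1-2^{-j})a_p$. Choose continuous functions $\varphi_j\colon(\leftarrow,p]\to[0,1]$ which vanish on $(\leftarrow,y_j]$ and equal $1$ at $p$. Put $u_p=a_p\sum_{j\ge1}2^{-j}\varphi_j$. Then $u_p$ is continuous and $u_p(p)=a_p$. If $x<p$, the indices $j$ with $y_j<x$ form an initial segment, which shows that $u_p(x)\le g_p(x)$. By \eqref{jumps}, the function
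\[s'(x)=s(x)-\sum_{p>x}u_p(x)\]
is nonnegative.

We claim that $\liminf_{x\searrow y}s'(x)\ge s'(y)+b_y$ for each $y\in Q$. Fix $z>y$. On $(\leftarrow,z]$ the series $U=\sum_{p>z}u_p$ is dominated by $\sum_{p>z}g_p(z)\le s(z)$, so $U$ is continuous there. For $y<x\le z$, inequality \eqref{jumps} gives $s'(x)\ge\inf_{(y,z]}s-U(x)$. Since $U(y)\le s(y)-s'(y)$, we get
\[\liminf_{x\searrow y}s'(x)\ge\inf_{(y,z]}s-s(y)+s'(y).\]
The claim follows on letting $z\searrow y$.

Now repeat the construction of the functions $u_p$ for the reversed order, with $s'$ and $b_p$ in place of $s$ and $a_p$. It yields functions $w_p$ with $\sum_{p<x}w_p(x)\le s'(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-av}(1)]
Write $Q=Q(q)$ and $q^{-1}(x)=[x^-,x^+]$.

Let $T$ be an averaging operator and let $\mu_x$ be the Radon measure representing $f\mapsto Tf(x)$. The image of $\mu_x$ under $q$ is $\delta_x$. Therefore
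\[S(x):=|\mu_x|\bigl(K\setminus q^{-1}(x)\bigr)\le\|T\|-1.\]
Fix $p\in L$ and $\eps>0$. By regularity there are a neighbourhood $V$ of $p$ and $f\in C(K)$ such that $\|f\|\le1$, $f=0$ on $q^{-1}[V]$ and $|Tf(p)|>S(p)-\eps$. Put $I=q^{-1}(p)$. Then
\begin{equation}\label{Sx}
S(x)\ge|Tf(x)|+|\mu_x|(I)\qquad(x\in V\setminus\{p\}).
\end{equation}
In particular, $S$ is lower semicontinuous.

Suppose that $p\in Q$. Choose a continuous $\chi\colon K\to[0,1]$ equal to $0$ on $(\leftarrow,p^-]$ and to $1$ on $[p^+,\to)$. For $x\ne p$ we have $\mu_x(I)=0$, so
\[
|\mu_x|(I)\ge\Bigl|\int_I(2\chi-1)\,d\mu_x\Bigr|=2\bigl|T\chi(x)-\mu_x((p^+,\to))\bigr|.
\]
Here $\mu_x((p^+,\to))$ equals $0$ for $x<p$ and $1$ for $x>p$. With $t=T\chi(p)$, inequality \eqref{Sx} gives
\[
\liminf_{x\nearrow p}S(x)\ge S(p)+2|t|,\qquad\liminf_{x\searrow p}S(x)\ge S(p)+2|1-t|.
\]
As $|t|+|1-t|\ge1$, the function $\|T\|-1-S$ is admissible for $Q$. Hence $\|T\|\ge1+\ih(Q)$.

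Conversely, let $v$ be admissible with $\sup v=W=\ih(Q)<\infty$. For $p\in Q$, the numbers $v(p)-v(p-)$ and $v(p)-v(p+)$ are nonnegative and their sum is at least $2$. So there is $t_p\in[0,1]$ such that Lemma~\ref{tents} applies to $s=W-v$, $a_p=2t_p$ and $b_p=2(1-t_p)$. Put
\[
d_p(x)=\begin{cases}u_p(x)/2,&x<p,\\0,&x=p,\\-w_p(x)/2,&x>p.\end{cases}
\]
Then $d_p$ is continuous off $p$, its left and right limits at $p$ are $t_p$ and $t_p-1$, and
\begin{equation}\label{sumd}
\sum_{p\in Q}|d_p(x)|\le W/2\qquad(x\in L).
\end{equation}
For $x\notin Q$, let $t_x=0$ if $x$ is isolated from the right, and $t_x=1$ otherwise. Put $\bar f(x)=(1-t_x)f(x^-)+t_xf(x^+)$ and
\begin{equation}\label{defT}
Tf(x)=\bar f(x)+\sum_{p\in Q}\bigl(f(p^+)-f(p^-)\bigr)d_p(x).
\end{equation}
This is an operator from $C(K)$ to $\ell_\infty(L)$ with $\|T\|\le1+W$ and $Tq^*g=g$ for $g\in C(L)$. It remains to see that $Tf$ is continuous.

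By the Stone--Weierstrass theorem, the functions constant on all but finitely many fibers of $q$ are dense in $C(K)$. So we may assume that $f$ is of this kind, and then the sum in \eqref{defT} is finite. The left and right limits of $\bar f$ at $x$, whenever they make sense, are $f(x^-)$ and $f(x^+)$. By the choice of $t_x$, the function $\bar f$ is continuous at each $x\notin Q$. At a point $p\in Q$, both one-sided limits of $\bar f+(f(p^+)-f(p^-))d_p$ equal $\bar f(p)$, which is its value at $p$. The other terms are continuous at $p$. Thus $Tf\in C(L)$.
\end{proof}

The inequalities in Theorem~\ref{main-av}(2) and the inclusion $\lambda(q)\in1+2\Fus$ now follow from Lemma~\ref{io-ih}. Note also that if $Q(q)=\emptyset$, then \eqref{defT} is composition with a right inverse of $q$, which is therefore continuous. This case is already in \cite[Lemma 2.7]{KK}.

\section{Metrizable quotients induced by models}

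We use elementary submodels, as was done for compact lines in \cite{Ku07,KK10}. Fix a sufficiently large regular cardinal $\theta$. By a \emph{model} we mean a countable elementary submodel of $H(\theta)$ containing all objects fixed beforehand. \emph{Almost all} means all members of a closed unbounded set. Such sets are stable under diagonal intersections. Equivalently, the pressing down lemma holds: if $\varphi(N)\in N$ for all $N$ in a stationary set, then $\varphi$ is constant on a stationary subset \cite[Chapter 8]{Jech}.

For a Banach space $X\in N$ put $X_N=\overline{X\cap N}$. If $\mathcal F\in N$ witnesses the continuous $k$-SCP, then $\mathcal F\cap N$ is countable and directed, and its union is dense in $X_N$. Hence $X_N\in\mathcal F$. Similarly, if $(P_s)_{s\in\Gamma}\in N$ is a projectional skeleton, then $\Gamma\cap N$ has a supremum. We denote the corresponding projection by $P_N$. Its range is $X_N$, and $P_sP_N=P_s$ for $s\in\Gamma\cap N$.

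\subsection{Basic facts}

Let $K$ be a compact line and $N$ a model. Write $x\sim_Ny$ if $f(x)=f(y)$ for all $f\in C(K)\cap N$, and let $q_N\colon K\to K_N$ be the quotient map. The classes are closed $G_\delta$ sets and $K_N$ is metrizable. By the Stone--Weierstrass theorem, $q_N^*C(K_N)=C(K)_N$. A class with more than one point which is disjoint from $N$ will be called a \emph{stray interval} of $N$. A \emph{jump} is a pair $x<y$ with $(x,y)=\emptyset$.

\begin{lm}\label{classes}
\begin{enumerate}
\item For $x<y$ we have $x\sim_Ny$ if and only if $|[x,y]\cap N|\le1$. Thus $K_N$ is a compact line, and $q_N$ is increasing and one-to-one on $K\cap N$.
\item Let $[a,b]$ be the class of $z\in K\cap N$. If $z$ is isolated from the left, then so is $q_N(z)$, and $a=z$. Otherwise $a=\sup(N\cap(\leftarrow,z))$, this supremum is not attained, and $a=z$ if and only if $z$ has countable character in $(\leftarrow,z]$. The same holds on the right.
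\item If a class $[a,b]$ is disjoint from $N$, then $a=\sup(N\cap(\leftarrow,a))$ and $b=\inf(N\cap(b,\to))$.
\item $Q(q_N)$ consists of the images of the points of $M(K)\cap N$ and of the stray intervals.
\end{enumerate}
\end{lm}

\begin{proof}
Two points of $[x,y]\cap N$ are separated by an increasing continuous function from $N$, which then separates $x$ and $y$. Conversely, let $f\in C(K)\cap N$ and let $\eps>0$ be rational. By compactness and elementarity, $N$ contains points $\min K=a_0<\dots<a_m=\max K$ such that each $[a_i,a_{i+1}]$ either is a jump or is an interval on which $f$ oscillates by less than $\eps$. If $[x,y]$ contains at most one $a_i$, then $|f(x)-f(y)|<2\eps$. This proves (1).

If $z\in N$ has an immediate predecessor, the latter is in $N$. If $z$ is not isolated from the left, then $N\cap(\leftarrow,z)$ has no largest element. If $z$ is the limit of a strictly increasing sequence, there is such a sequence in $N$. Together with (1), these remarks give (2).

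In (3), if $c=\sup(N\cap(\leftarrow,a))<a$, then $c\sim_Na$ by (1), which is impossible. The other end is symmetric. Assertion (4) follows from (2) and (3).
\end{proof}

The following lemma is the counterpart of \cite[Proposition 3.9]{KK} for the internal height.

\begin{lm}\label{reflect}
If $C(K)_N$ is $k$-complemented in $C(K)$ for stationarily many $N$, then $1+\ih(M(K))\le k$.
\end{lm}

\begin{proof}
Let $\Tee$ be this stationary set. By Theorem~\ref{main-av}(1), for each $N\in\Tee$ there is $v_N\colon K_N\to[0,k-1]$ admissible for $Q(q_N)$. Define $v\colon K\to[0,k-1]$ by
\[
v(x)=\inf\bigl\{t:\{N\in\Tee:v_N(q_N(x))\le t\}\text{ is stationary}\bigr\}.
\]
We check that $v$ is admissible for $M(K)$.

Fix $x\in K$ and $t>v(x)$. Stationarily many $N\in\Tee$ contain $x$ and satisfy $v_N(q_N(x))<t$. Assume that $x$ is internal; otherwise we just omit any side from which $x$ is isolated. For each such $N$, Lemma~\ref{classes}(2) and upper semicontinuity give points $a<x<b$ in $N$ and rationals $\ell,r<t$ with
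\[
v_N\le\ell\ \text{ on }(q_N(a),q_N(x)),\qquad v_N\le r\ \text{ on }(q_N(x),q_N(b)).
\]
If $x\in M(K)$, then $q_N(x)\in Q(q_N)$, so we can also arrange that $1+(\ell+r)/2<t$.

By pressing down, one quadruple $(a,b,\ell,r)$ works for stationarily many $N$. A given $y\in(a,x)$ belongs to almost all of these $N$, and then $q_N(a)<q_N(y)<q_N(x)$. Hence $v\le\ell$ on $(a,x)$. Likewise $v\le r$ on $(x,b)$. As $t>v(x)$ was arbitrary, $v$ is upper semicontinuous at $x$, and it satisfies the required inequality if $x\in M(K)$.
\end{proof}

\subsection{Stray intervals and the class $\See$}

We shall use a theorem of Ishiu and Moore \cite{IM}, also stated in \cite[Section 2]{LM}. Let $B$ be a linear order and $\widetilde B$ its Dedekind completion. A model $N$ \emph{captures} $x\in B$ if there is $z\in\widetilde B\cap N$ such that no element of $B\cap N$ lies strictly between $z$ and $x$. The theorem says that \emph{$B$ is $\sigma$-scattered if and only if almost all models capture every element of $B$}.

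Observe that the closure of a scattered suborder of a compact line is scattered. Indeed, if the closure contains points $x_r$, $r\in\mathbb Q$, ordered like $\mathbb Q$, then each interval $(x_r,x_{r'})$ meets the suborder, which therefore contains a copy of $\mathbb Q$. So $K\in\See$ if and only if there are closed scattered sets $F_j$, $j\in\omega$, whose union is order dense.

\begin{prop}\label{stray}
A compact line $K$ belongs to $\See$ if and only if almost all models have no stray intervals.
\end{prop}

\begin{proof}
Let $(F_j)\in N$ be as above and let $I$ be a class with more than one point. Then $I$ meets some $F=F_j$. Denote by $F_{(\alpha)}$ the Cantor--Bendixson derivatives of $F$. By compactness there is a largest $\alpha$ with $I\cap F_{(\alpha)}\ne\emptyset$. Since $I$ is the intersection of a downward directed family of closed sets from $N$, there is a closed set $C\in N$ with $I\subs C$ and $C\cap F_{(\alpha+1)}=\emptyset$. Now $\alpha$ is definable from $C$ and $F$, so $C\cap F_{(\alpha)}\in N$. This set is compact and discrete, hence finite, hence contained in $N$. Thus $I$ meets $N$.

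Conversely, assume that almost all models have no stray intervals and that $|K|>1$. Let $\mathcal I$ be a maximal disjoint family of nonempty separable open intervals. For $I\in\mathcal I$ choose a countable dense set $C_I\subs I$. Let $B$ consist of the points of uncountable character, the endpoints of jumps, and the points of the sets $C_I$.

The set $B$ is order dense. Indeed, suppose that $x<y$ and $[x,y]\cap B=\emptyset$. Take a model $N\ni x,y$ without stray intervals. By Lemma~\ref{classes}(2), the classes of the points of $[x,y]\cap N$ are singletons. Hence so are all classes meeting $[x,y]$, and $[x,y]$ is metrizable. As $(x,y)\ne\emptyset$, this interval meets some $I\in\mathcal I$, and so it meets $C_I$. This is a contradiction.

Now let $N$ be a model without stray intervals which contains $B$ and the family $(C_I)_{I\in\mathcal I}$. Let $x\in B\setminus N$. We claim that the class of $x$ is not a singleton.
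\begin{itemize}
\item If $x$ has uncountable character, this holds because classes are $G_\delta$.
\item If $x$ is an endpoint of a jump, then the other endpoint is not in $N$ either, so the two are equivalent.
\item Otherwise $x\in C_I$ for some $I$ with $|I|>1$. A point of $I\cap N$ would give $I\in N$ and $C_I\subs N$. So $I\cap N=\emptyset$, and $I$ lies in one class.
\end{itemize}
Consequently $x\sim_Nz$ for some $z\in N$, say $z<x$. Then $(z,x]\cap N=\emptyset$, and the infimum of $\{b\in B:b>z\}$ in $\widetilde B$ witnesses that $N$ captures $x$. Points of $B\cap N$ are captured trivially. By the Ishiu--Moore theorem, $B$ is $\sigma$-scattered.
\end{proof}

\section{Projectional skeletons}\label{s-sk}

\subsection{Construction of skeletons}

We first treat lines with $M(K)=\emptyset$.

\begin{lm}\label{retr}
Let $K\in\See$ and $M(K)=\emptyset$. There is a retractional skeleton $(r_N)$ on $K$, indexed by a closed unbounded set of models, such that $r_N^*$ has range $C(K)_N$ and $r_N[K]\subs\overline{K\cap N}$.
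\end{lm}

\begin{proof}
For almost all $N$ we have $Q(q_N)=\emptyset$, by Proposition~\ref{stray} and Lemma~\ref{classes}(4). Let $\sigma_N$ be a continuous right inverse of $q_N$ and put $r_N=\sigma_N\circ q_N$. Then $r_N^*$ is a norm one projection onto $C(K)_N$.

A class with more than one point contains some $z\in N$, which has uncountable character and is therefore external. By Lemma~\ref{classes}(2), $z$ is an endpoint of the class and is isolated from the outer side. The other endpoint is a limit of points of $N$ lying outside the class. So the class has exactly one boundary point, this point is in $\overline{K\cap N}$, and continuity forces $r_N$ to map the class to it. Singleton classes lie in $\overline{K\cap N}$ by Lemma~\ref{classes}(3). Hence $r_N[K]\subs\overline{K\cap N}$.

We have also seen that $r_N(x)=x$ if and only if the class of $x$ is $\{x\}$ or has $x$ on its boundary. If $N\subs N'$, the classes of $N'$ refine those of $N$. This gives both $r_{N'}r_N=r_N$ and $r_Nr_{N'}=r_N$. The remaining axioms are immediate from the description of the ranges.
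\end{proof}

As in \cite{KK}, we pass to such lines by doubling points. Let $\widehat K$ be obtained from $K$ by replacing each $p\in M(K)$ with a jump $p^-<p^+$, and let $\pi\colon\widehat K\to K$ be the natural surjection. Then $M(\widehat K)=\emptyset$ and $Q(\pi)=M(K)$. Denote by $\chi_p$ the characteristic function of $[p^+,\to)$. The functions constant on all but finitely many fibers are dense, so
\begin{equation}\label{span}
C(\widehat K)=\overline{\operatorname{span}}\bigl(\pi^*C(K)\cup\{\chi_p:p\in M(K)\}\bigr).
\end{equation}

\begin{lm}\label{hat}
If $K\in\See$, then $\widehat K\in\See$. If moreover $K$ has weight at most $\aleph_1$, then so does $\widehat K$.
\end{lm}

\begin{proof}
Take closed scattered sets $F_j$ with order dense union $B$. Suppose that $z\notin B$ has uncountable character, say from the left. Choose $a_j<z$ with $(a_j,z]\cap F_j=\emptyset$. Then $a=\sup_ja_j<z$, and the infinite interval $(a,z]$ misses $B$, which is impossible. Hence $M(K)\subs B$. It follows that $\pi^{-1}[B]$ is order dense in $\widehat K$, and it is clearly $\sigma$-scattered.

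The cardinality of a scattered compact space does not exceed its weight. So if $K$ has weight at most $\aleph_1$, then $|M(K)|\le\aleph_1$, and \eqref{span} applies.
\end{proof}

\begin{prop}\label{construct}
Let $K\in\See$ and $\ih(M(K))<\infty$. Then $C(K)$ has a $(1+\ih(M(K)))$-projectional skeleton.
\end{prop}

\begin{proof}
Put $X=\pi^*C(K)$. Let $T$ be the averaging operator \eqref{defT} for $\pi$ and let $P=\pi^*T$. This is a projection of $C(\widehat K)$ onto $X$ of norm $1+\ih(M(K))$. By \eqref{span}, $\ker P$ is the closed span of the functions $e_p=\chi_p-P\chi_p$. By \eqref{defT}, $e_p(y)=-d_p(\pi(y))$ whenever $\pi(y)\ne p$. So \eqref{sumd} shows that
\begin{equation}\label{pc}
\{p:e_p(y)\ne0\}\text{ is countable for each }y\in\widehat K.
\end{equation}

Apply Lemma~\ref{retr} to $\widehat K$, using only models which contain $P$ and the family $(e_p)$. Write $R_N=r_N^*$. If $p\in N$, then $R_Ne_p=e_p$. If $p\notin N$, then $e_p$ vanishes on $\widehat K\cap N$, because for $y\in\widehat K\cap N$ the set in \eqref{pc} is contained in $N$. Thus $e_p$ vanishes on the range of $r_N$, and $R_Ne_p=0$. We conclude that $R_N$ leaves $\ker P$ invariant, that is,
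\[PR_NP=PR_N.\]

Let $S_N$ be the restriction of $PR_N$ to $X$. Since $P\in N$, it maps $C(\widehat K)_N$ into $X_N$. Hence $S_N$ is a projection onto $X_N$, and $\|S_N\|\le\|P\|$. If $N\subs N'$, then $S_{N'}S_N=S_N$, and on $X$ we have
\[S_NS_{N'}=PR_NPR_{N'}=PR_NR_{N'}=S_N.\]
Therefore $(S_N)$ is a projectional skeleton on $X$.
\end{proof}

\subsection{An obstruction}

Let $a<b$ in $K$. A \emph{step across} $[a,b]$ is a continuous function $K\to[0,1]$ which is $0$ on $(\leftarrow,a]$ and $1$ on $[b,\to)$. The following lemma will be used twice.

\begin{lm}\label{steps}
Let $C(K)$ be a subspace of a Banach space $X$ with a $k$-projectional skeleton $(P_s)_{s\in\Gamma}$. Let $f\in X$ and let $c_0<c_1<\dots<c_{2m}$ be points of $K$. Suppose that for all $s\in\Gamma$ and $1\le i\le2m$ there is a step $\chi$ across $[c_{i-1},c_i]$ with $\|P_s(\chi-f)\|\le\frac14$. Then $m\le2k$.
\end{lm}

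\begin{proof}
Choose any steps $\psi_i$ across $[c_{i-1},c_i]$ and put $g=\sum_{i\le m}\psi_i-\sum_{i>m}\psi_i$. Then $g(c_m)=m$. Take $s$ with $P_sg=g$, and take steps $\chi_i$ as in the assumption for this $s$. Put $g'=\sum_{i\le m}\chi_i-\sum_{i>m}\chi_i$.

The function $\psi_i-\chi_i$ vanishes outside $(c_{i-1},c_i)$, so $\|g-g'\|\le1$. Since the signs in $g'$ add up to zero, we may replace each $\chi_i$ by $\chi_i-f$, which gives $\|P_sg'\|\le m/2$. Hence
\[m\le\|P_sg\|\le\|P_s(g-g')\|+\|P_sg'\|\le k+m/2.\qedhere\]
\end{proof}

An equivalent norm on a subspace extends to an equivalent norm on the whole space. So in the sequel isomorphic embeddings may be assumed to be isometric.

\begin{prop}\label{necessary}
If $C(K)$ embeds isomorphically into a space with a projectional skeleton, then $K\in\See$.
\end{prop}

\begin{proof}
Let $C(K)\subs X$, where $X$ has a $k$-projectional skeleton, and suppose that $K\notin\See$. By Proposition~\ref{stray}, there is a stationary set $\Tee$ of models $N$ having a stray interval $I_N$. Let $\chi_N$ be a step across $I_N$. Since $P_N\chi_N\in X_N$, pressing down allows us to assume that for a single $f\in X$,
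\[\|P_N\chi_N-f\|\le\frac1{4k}\qquad(N\in\Tee).\]

We claim that for each stationary $\Tee'\subs\Tee$ there is $c\in K$ such that both $\{N\in\Tee':I_N<c\}$ and $\{N\in\Tee':I_N>c\}$ are stationary. Suppose not. Each $c$ belongs to almost all $N$, and then $c\notin I_N$. So $K$ splits into the initial segment $A$ of those $c$ with $c<I_N$ for almost all $N\in\Tee'$, and the final segment $B$ of those $c$ with $I_N<c$ for almost all $N\in\Tee'$. Put $a=\sup A$. Taking a diagonal intersection, we find $N\in\Tee'$ with $a\in N$ and $A\cap N<I_N<B\cap N$. By Lemma~\ref{classes}(3),
\[\min I_N=\sup(A\cap N)\le a\le\inf(B\cap N)=\max I_N.\]
Thus $a\in I_N\cap N$, a contradiction which proves the claim.

Fix $m>2k$. Applying the claim repeatedly, we find $c_0<\dots<c_{2m}$ such that each $[c_{i-1},c_i]$ contains $I_N$ for stationarily many $N\in\Tee$. Given $s$ and $i$, choose such an $N$ with $s\in N$. Then $\chi_N$ is a step across $[c_{i-1},c_i]$ and
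\[\|P_s(\chi_N-f)\|=\|P_s(P_N\chi_N-f)\|\le\tfrac14.\]
This contradicts Lemma~\ref{steps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-sk}]
The implication (a)$\Rightarrow$(b) follows from Proposition~\ref{necessary} and the result of \cite{CK} quoted in the introduction. Lemma~\ref{reflect} gives (b)$\Rightarrow$(c), and Proposition~\ref{construct} gives (c)$\Rightarrow$(a). The final assertions follow from Lemma~\ref{io-ih}.
\end{proof}

For constants below $2$, the condition $K\in\See$ follows from the continuous SCP. This extends \cite[Theorem 4.1(1)]{KK} from scattered to arbitrary compact lines.

\begin{cor}\label{small}
For a compact line $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ has a retractional skeleton.
\item[(ii)] $C(K)$ has a $1$-projectional skeleton.
\item[(iii)] $C(K)$ has the continuous $k$-SCP for some $k<2$.
\item[(iv)] $K\in\See$ and $M(K)=\emptyset$.
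\end{enumerate}
\end{cor}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iv)$\Rightarrow$(i) is Lemma~\ref{retr}. Assume (iii). A nonempty set has internal height at least $1$, so $Q(q_N)=\emptyset$ for almost all $N$, by Theorem~\ref{main-av}(1). Now (iv) follows from Lemma~\ref{classes}(4) and Proposition~\ref{stray}.
\end{proof}

Outside $\See$, the space $C(K)$ may have the continuous SCP without having a skeleton, as the line from \cite[Theorem 3.12]{KK} shows. We do not have a description of the continuous SCP for such lines in terms of the order of $K$ alone.

\section{Subspaces of Plichko spaces}\label{s-pl}

Commutativity of a skeleton gives a second way to apply Lemma~\ref{steps}.

\begin{prop}\label{omega2}
If a compact line $K$ contains a strictly monotone sequence of length $\omega_2$, then $C(K)$ does not embed isomorphically into a Plichko space.
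\end{prop}

\begin{proof}
We may assume that the sequence $(x_\beta)_{\beta<\omega_2}$ is increasing. Suppose that $C(K)\subs X$, where $X$ has a commutative $k$-projectional skeleton $(P_s)_{s\in\Gamma}$. For $\beta<\omega_2$ choose a step $\chi_\beta$ across $[x_\beta,x_{\beta+1}]$, an index $t_\beta$ with $P_{t_\beta}\chi_\beta=\chi_\beta$, and a countable dense subset $D_\beta$ of $P_{t_\beta}X$. Fix a positive rational $\eps\le1/(8k)$.

Let $\delta<\omega_2$ have cofinality $\omega_1$, and put $D=\bigcup_{\beta<\delta}D_\beta$. Consider a model $N$ containing $\delta$ and $D$, and let $\beta=\beta_N=\sup(N\cap\delta)$. Then $\beta<\delta$, and by commutativity
\[P_N\chi_\beta=P_NP_{t_\beta}\chi_\beta=P_{t_\beta}P_N\chi_\beta\in\overline D.\]
Choose $y\in X\cap N$ with $\|P_N\chi_\beta-y\|<\eps$. Then $\operatorname{dist}(y,D)<\eps$, so by elementarity $y$ is within $\eps$ of a point of $D\cap N$. By pressing down, there is $f_\delta\in D$ such that $\|P_N\chi_{\beta_N}-f_\delta\|<2\eps$ for stationarily many $N$. Given $s\in\Gamma$ and $\gamma<\delta$, we may take such an $N$ containing $s$ and $\gamma$. Since $P_sP_N=P_s$, we obtain:
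\begin{equation}\label{fdelta}
\text{for all $s\in\Gamma$ and $\gamma<\delta$ there is $\beta\in[\gamma,\delta)$ with }\|P_s(\chi_\beta-f_\delta)\|\le\tfrac14.
\end{equation}

Each $f_\delta$ lies in a countable set $D_\beta$ with $\beta<\delta$, and the ordinals of cofinality $\omega_1$ are stationary in $\omega_2$. Pressing down on $\omega_2$, we find $f$ such that $f_\delta=f$ for infinitely many $\delta$. Fix $m>2k$ and choose $\delta_1<\dots<\delta_{2m}$ among them. Put $\delta_0=0$ and $c_i=x_{\delta_i}$. For $\beta\in[\delta_{i-1},\delta_i)$, the function $\chi_\beta$ is a step across $[c_{i-1},c_i]$. So \eqref{fdelta} contradicts Lemma~\ref{steps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-emb}]
In both parts, (b)$\Rightarrow$(c) is clear. In part (1), the implication (a)$\Rightarrow$(b) follows from Lemmas \ref{hat} and \ref{retr}, and (c)$\Rightarrow$(a) is Proposition~\ref{necessary}.

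Assume (2)(a). By Lemma~\ref{hat}, $\widehat K$ belongs to $\See$ and has weight at most $\aleph_1$. Restrict the skeleton from Lemma~\ref{retr} to a continuous increasing $\omega_1$-chain of models whose union contains a dense subset of $C(\widehat K)$. This gives a commutative retractional skeleton on $\widehat K$, which proves (2)(b).

Assume (2)(c). By part (1), $K$ has a $\sigma$-scattered order dense subset $B$. Let $B'$ consist of the points of $B$ and their immediate neighbours. Each interval $[x,y]$ with $x<y$ contains two points of $B'$. Hence, choosing one step across $[a,b]$ for each pair $a<b$ in $B'$, we get a family separating the points of $K$. So the weight of $K$ is at most $|B|+\aleph_0$.

If this weight exceeds $\aleph_1$, then $B$ has a scattered subset of cardinality $\aleph_2$. By a theorem of Hausdorff (see \cite[Chapter 5]{Ro}), a scattered order of infinite regular cardinality $\kappa$ contains a copy of $\kappa$ or of its inverse. This contradicts Proposition~\ref{omega2}.
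\end{proof}

Whether complemented subspaces of Plichko spaces are Plichko is asked in \cite[Problem 6.9]{HR}. For the spaces considered here the answer is positive.

\begin{cor}
For a compact line $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $C(K)$ is Plichko.
\item[(ii)] $C(K)$ is isomorphic to a complemented subspace of a Plichko space.
\item[(iii)] $K\in\See$, $\io(M(K))<\infty$ and $K$ has weight at most $\aleph_1$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial. Assume (ii), and let $R$ be a projection onto $C(K)$ from a space with a commutative $k$-projectional skeleton. For a model $N\ni R$, the operator $RP_N$ restricts to a projection of $C(K)$ onto $C(K)_N$ of norm at most $k\|R\|$. So (iii) follows from Lemmas \ref{reflect} and \ref{io-ih} and Theorem~\ref{main-emb}(2). If (iii) holds, we restrict the skeleton from Proposition~\ref{construct} to an $\omega_1$-chain, as in the preceding proof.
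\end{proof}

\section{Examples: scattered compact lines}\label{s-ex}

Write $h(K)=\ih(M(K))$ and $n(K)=\io(M(K))$. The following theorem shows that the constants of skeletons range over all of $1+2\Fus$, already for scattered lines. Applied to the maps $\pi\colon\widehat K\to K$, for which $Q(\pi)=M(K)$, it also completes the proof of Theorem~\ref{main-av}.

\begin{tw}
Among scattered compact lines of cardinality at most $\aleph_1$ there are:
\begin{enumerate}
\item for each $t\in\Fus$, a line $K$ with $h(K)=2t$;
\item for each $n\ge-1$, lines $A_n$ and $B_n$ with $n(A_n)=n(B_n)=n$, $h(A_n)=n+1$ and $h(B_n)=2n+2$.
\end{enumerate}
\end{tw}

\begin{proof}
We use an asymmetric version of a construction from \cite[Section 5]{KK}. Given compact lines $A$ and $B$, start with $\omega_1+1+\omega_1^{-1}$. Replace each isolated point to the left of the middle point $z$ by a copy of $A$, and each isolated point to the right by a copy of $B$. Call the result $A*B$. It is scattered and of cardinality $\aleph_1$ if $A$ and $B$ are scattered and of cardinality at most $\aleph_1$.

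The copies are clopen, and the remaining points other than $z$ are external. So $M(A*B)$ consists of $z$ and of the copies of $M(A)$ and $M(B)$. It follows that
\[n(A*B)=\max\bigl\{n(A),\,n(B),\,1+\min\{n(A),n(B)\}\bigr\}.\]
Moreover,
\begin{equation}\label{fuse}
h(A*B)=\max\Bigl\{h(A),\,h(B),\,1+\frac{h(A)+h(B)}2\Bigr\}.
\end{equation}
Indeed, an admissible function $v$ on $A*B$ is admissible on each copy, so $v(z-)\ge h(A)$ and $v(z+)\ge h(B)$. This gives one inequality. For the other, take the least admissible function on each copy. Extend it by $h(A)$ to the remaining points below $z$, by $h(B)$ to the remaining points above $z$, and by the right-hand side of \eqref{fuse} to $z$. The extension is admissible.

A singleton has $h=0$, so (1) follows from \eqref{fuse} and the definition of $\Fus$.

For (2), let $A_{-1}$ and $B_{-1}$ be singletons and put $A_n=A_{n-1}*A_{n-1}$. Given $B_{n-1}$, put $C_0=B_{n-1}$ and $C_{j+1}=C_j*B_{n-1}$. By induction, $h(C_j)=2n+2-2^{1-j}$ for all $j$, and $n(C_j)=n$ for $j\ge1$. Let $B_n$ be the ordered sum $C_0+C_1+\cdots$ followed by one point. Then $n(B_n)=n$ and $h(B_n)\ge2n+2$. Equality holds by Lemma~\ref{io-ih}.
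\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} M. C\'uth, O.F.K. Kalenda, \emph{Rich families and elementary submodels}, Cent. Eur. J. Math. 12 (2014); arXiv:1308.1818.

\bibitem{Ditor} S.Z. Ditor, \emph{Averaging operators in $C(S)$ and lower semicontinuous sections of continuous maps}, Trans. Amer. Math. Soc. 175 (1973), 195--208.

\bibitem{ENX} J. Erickson, G. Nivasch, J. Xu, \emph{Fusible numbers and Peano Arithmetic}, Log. Methods Comput. Sci. 18 (2022), no. 3; arXiv:2003.14342.

\bibitem{FKK} J. Ferrer, P. Koszmider, W. Kubi\'s, \emph{Almost disjoint families of countable sets and separable complementation properties}, J. Math. Anal. Appl. 401 (2013), 939--949.

\bibitem{HR} P. H\'ajek, T. Russo, \emph{Norming Markushevich bases: recent results and open problems}, arXiv:2402.18442.

\bibitem{IM} T. Ishiu, J.T. Moore, \emph{Minimality of non $\sigma$-scattered orders}, Fund. Math. 205 (2009), 29--44.

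\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Ka02} O.F.K. Kalenda, \emph{M-bases in spaces of continuous functions on ordinals}, Colloq. Math. 92 (2002), 179--187.

\bibitem{KK10} O.F.K. Kalenda, W. Kubi\'s, \emph{The structure of Valdivia compact lines}, Topology Appl. 157 (2010); arXiv:0811.4144.

\bibitem{KK} O.F.K. Kalenda, W. Kubi\'s, \emph{Complementation in spaces of continuous functions on compact lines}, J. Math. Anal. Appl. 386 (2012), 241--257; arXiv:1105.4262.

\bibitem{Ku07} W. Kubi\'s, \emph{Linearly ordered compacta and Banach spaces with a projectional resolution of the identity}, Topology Appl. 154 (2007); arXiv:math/0602628.

\bibitem{Ku09} W. Kubi\'s, \emph{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. 350 (2009), 758--776; arXiv:0802.1109.

\bibitem{KM} W. Kubi\'s, H. Michalewski, \emph{Small Valdivia compact spaces}, Topology Appl. 153 (2006), 2560--2573.

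\bibitem{LM} H. Lamei Ramandi, J.T. Moore, \emph{There may be no minimal non $\sigma$-scattered linear orders}, arXiv:1707.05661.

\bibitem{Ro} J.G. Rosenstein, \emph{Linear Orderings}, Academic Press, 1982.

\bibitem{Xu} J. Xu, \emph{Survey on fusible numbers}, arXiv:1202.5614.

\end{thebibliography}

\end{document}
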